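\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, enumitem, fullpage}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Hilb}{\mathsf{Hilb}}
\newcommand{\Hs}{\mathrm{H}^*}
\newcommand{\Cs}{\mathrm{C}^*}
\newcommand{\yo}{\mathsf{y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\step}[1]{\par\medskip\noindent\underline{#1}\ }

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
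\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{coralpha}[thmalpha]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\title{Riesz representation for 3-Hilbert spaces via the Jones projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ferrer, Hungar, Penneys, and Wesley [arXiv:2608.11358] showed that a 3-Hilbert space is isometrically equivalent, through its Yoneda embedding, to its 2-category of $2\Hilb$-valued presheaves.
In this article, we prove their theorem directly from the definitions.
A cyclic element of a presheaf gives an $\Hs$-monad.
Its splitting is the representing object, and the range of a Jones projection is the universal element.
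The proof needs no classification of 3-Hilbert spaces, no completion, and no relative tensor product.
As an application, we recover the self-enrichment of $3\Hilb$ and the folding trick.
\end{abstract}

\maketitle
\tableofcontents

\begin{table}[ht]
\begin{tabular}{|c||c|c|}
\hline
& $2\Hilb$ & $3\Hilb$
\\\hline\hline
presheaf & $F\colon\cC^{\op}\to\Hilb$ & $F\colon\fX^{1\op}\to2\Hilb$
\\\hline
cyclic element & vector $m\in F(g)$ & object $m\in F(g)$
\\\hline
$M^*M$ for $M=\ket m$ & positive $A\in\End(g)$ & $\Hs$-monad $A$ on $g$
\\\hline
square root $X\colon g\to x$ & $A=X^\dag\circ X$ & $A\cong X\otimes X^\vee$
\\\hline
nondegeneracy & $X\circ X^\dag$ invertible & $\ev_X\circ\ev_X^\dag$ invertible
\\\hline
universal element $n\in F(x)$ & $F(X)(n)=m$ & $F(X)(n)\cong m$
\\\hline
\end{tabular}
\medskip
\caption{\label{tab:Plan}Representing a presheaf by polar decomposition}
\end{table}

\section{Introduction}

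Higher Hilbert spaces are the expected targets of fully extended unitary topological field theories.
Baez defined 2-Hilbert spaces in \cite{Bae97}, and finite dimensional 3-Hilbert spaces were defined in \cite{CFHPS}.
Recall that a 3-Hilbert space $\fX$ is a finite unitary 2-category with a unitary adjoint functor $\vee$ and a spherical weight $\Psi$, in which Hilbert direct sums exist and $\Hs$-monads split.
The $\dag,\vee$-preserving 2-functors between two 3-Hilbert spaces form a 2-category $\Hom(\fX\to\fY)$, which is given duals and a weight in \cite{FHPW}.
We review these notions in \S\ref{sec:Background} below.

In this article, we give a short proof of the Unitary Yoneda Lemma, or Riesz Representation Theorem, of Ferrer, Hungar, Penneys, and Wesley.

\begin{thmalpha}[{Unitary Yoneda, \cite[Thm.~D]{FHPW}}]\label{thm:Yoneda}
For every 3-Hilbert space $\fX$, the 2-category $\widehat\fX:=\Hom(\fX^{1\op}\to2\Hilb)$ is a 3-Hilbert space, and
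\[
\yo\colon\fX\longrightarrow\widehat\fX,\qquad\qquad x\longmapsto\fX(-\to x),
\]
is an isometric equivalence.
Moreover, every $F\in\widehat\fX$ is isometrically equivalent to some $\yo x$.
\end{thmalpha}

The original proof represents $F$ by a linear combination of basis objects whose coefficients are module categories \cite[\S4.1--4.2]{FHPW}.
Making sense of these coefficients takes the classification $\fX\cong\mathsf{Mod}^\dag(\cC)$ \cite[Thm.~4.51, Cor.~4.52]{CFHPS}, unitary relative Deligne products, and the universal property of completion, strengthened by the contractibility of the space of splittings \cite[\S3.3]{FHPW}.
Completeness of $\widehat\fX$ is then proved separately, by building sums and splittings of 2-functors with all their coherence data \cite[\S5.1]{FHPW}.
We know of no other proof; the later article \cite{Wes26} quotes the theorem from \cite{FHPW}.

Our proof uses none of these ingredients.
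It follows Table~\ref{tab:Plan}.
A cyclic element $m\in F(g)$ gives a transformation $M\colon\yo g\Rightarrow F$, and $M^*M$ is an $\Hs$-monad on $g$.
If $X\colon g\to x$ splits it, then $X$ and $m$ have the same Kleisli category, so there are unitaries
\[
\theta\colon\fX(U\otimes X\Rightarrow V\otimes X)\longrightarrow F(a)\big(F(U)(m)\to F(V)(m)\big)
\qquad\qquad\forall\,U,V\colon a\to g
\]
which respect composition.
Such maps automatically respect $\dag$ and traces.
The Jones projection $e\in\End(X^\vee\otimes X)$ has range $1_x$, and we show that the range $n\in F(x)$ of $\theta(e)$ is a universal element.
Since we only have to produce one object of $F(x)$, the Yoneda lemma supplies all coherence data.
Completeness of $\widehat\fX$ is a consequence.

We prove three elementary lemmas in \S\ref{sec:Toolbox} and the theorem in \S\ref{sec:Representable}.
In \S\ref{sec:Folding}, we deduce the other two structural results of \cite[\S5]{FHPW}.
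The unitary Deligne product $\boxtimes$ is defined as a completion, so there, and only there, we cite the universal property of completion.

\begin{coralpha}[{Self-enrichment and folding, \cite[\S5.1 and Thm.~E]{FHPW}}]\label{cor:Folding}
For 3-Hilbert spaces $\fX,\fY$, the 2-category $\Hom(\fX\to\fY)$ is a 3-Hilbert space, and it is canonically isometrically equivalent to $\fY\boxtimes\fX^{1\op}$.
\end{coralpha}

\begin{rem}
The non-unitary version of Theorem~\ref{thm:Yoneda} is \cite[Prop.~1.4.11]{DR18}.
Encoding a module category by the algebra of a generator is due to Ostrik \cite{Ost03}; see \cite[App.~A]{NY18} for the unitary case.
The work closest to ours is \cite[Ex.~3.20, Sub-Ex.~3.21]{CFHPS}, where an internal end is shown to be an $\Hs$-algebra by writing it as a 1-morphism times its dual.
Step~1 of Proposition~\ref{prop:Representable} borrows this idea.
Lemma~\ref{lem:Duals} is a unitary form of the familiar fact that adjoints of module functors are module functors \cite[\S2]{DSPS}.
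Lemma~\ref{lem:Weight} extends the calculation \cite[\S5.2, (D2)]{FHPW} from basis objects to all objects, by the standard double count for the regular element of a fusion category \cite{ENO05}.
That a product and an inner product determine an involution goes back to \cite{Amb45}, and the projection $e$ to \cite{Jon83}.
Our contribution is the route through $\theta(e)$.
\end{rem}

\section{Background on higher Hilbert spaces}\label{sec:Background}

This section contains only what is needed to state Theorem~\ref{thm:Yoneda}.

\begin{nota}
Functors and 2-functors are linear and preserve $\dag$.
Their coherence isomorphisms are unitary, and we suppress them.
We write horizontal composition from left to right, by $\otimes$ or by juxtaposition, and vertical composition by $\circ$.
A 1-morphism also stands for its identity, so $fY$ means $f\otimes\id_Y$.
Functors applied to objects are written as usual.
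\end{nota}

\subsection{3-Hilbert spaces}

A \emph{unitary adjoint functor} (UAF) on a $\dag$-2-category assigns to each $X\colon a\to b$ a dual $X^\vee$, with $\coev_X\colon1_a\Rightarrow XX^\vee$ and $\ev_X\colon X^\vee X\Rightarrow1_b$, so that $\vee$ is a $\dag$-2-functor.
Up to canonical unitaries, which we also suppress, $(XY)^\vee=Y^\vee X^\vee$ with nested cups and caps, and $X^{\vee\vee}=X$ with $\ev_{X^\vee}=\coev_X^\dag$ and $\coev_{X^\vee}=\ev_X^\dag$ \cite{Pen20,CFHPS}.
We call $X$ an \emph{isometric equivalence} if $\ev_X$ and $\coev_X$ are unitary.
For $f\in\End(X)$, put
\[
\tr_R(f):=\coev_X^\dag\circ(fX^\vee)\circ\coev_X,
\qquad\qquad
\tr_L(f):=\ev_X\circ(X^\vee f)\circ\ev_X^\dag.
\]
A family of functionals $\Psi_a\colon\End(1_a)\to\mathbb C$ is \emph{spherical} if $\Psi_a(\tr_R f)=\Psi_b(\tr_L f)$ for all such $f$.
We denote this number by $\Tr(f)$, and set $d_X:=\Tr(\id_X)=d_{X^\vee}$.

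\begin{defn}[\cite{CFHPS}]
Let $\fX$ be a $\Cs$-2-category whose linking categories $\bigoplus_{i,j=1}^n\fX(a_i\to a_j)$ are unitary multifusion, with a uniformly bounded number of indecomposable summands.
Equipped with a UAF and a positive definite spherical family $\Psi$ (the \emph{weight}), it is a \emph{pre-3-Hilbert space}.
It is a \emph{3-Hilbert space} if, in addition, the following hold.
\begin{itemize}
\item
Every finite family $(a_i)$ has a \emph{Hilbert direct sum}: there are $I_i\colon a_i\to\boxplus_j a_j$ such that $\coev_{I_i}$ is unitary, $\ev_{I_i}$ is an isometry, and $\sum_i\ev_{I_i}\circ\ev_{I_i}^\dag=\id$.
\item
Every $\Hs$-monad $A$ on an object $a$ \emph{splits}: there are $X\colon a\to x$ with $\ev_X\circ\ev_X^\dag$ invertible and a unitary monad isomorphism $A\cong XX^\vee$.
\end{itemize}
Here a monad $(A,\mu,\iota)$ on $a$ is an \emph{$\Hs$-monad} if
\begin{enumerate}[label=($\Hs$\arabic*)]
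\item\label{H1} $\mu^\dag$ is an $A$--$A$ bimodule map,
\item\label{H2} $\mu\circ\mu^\dag$ is invertible, and
\item\label{H3} $\Psi_a(r^\dag\circ(fA)\circ r)=\Psi_a(r^\dag\circ(Af)\circ r)$ for all $f\in\End(A)$, where $r:=\mu^\dag\circ\iota$.
\end{enumerate}
A 2-functor $J$ \emph{preserves $\vee$} if the canonical isomorphisms $J(X^\vee)\cong J(X)^\vee$ are unitary.
An \emph{isometric equivalence} of 3-Hilbert spaces is an equivalence which preserves $\dag$, $\vee$, and $\Psi$.
\end{defn}

An object $b$ is \emph{simple} if $\End(1_b)=\mathbb C$.
Two simple objects lie in the same \emph{component} if a nonzero 1-morphism joins them.
An \emph{orthonormal basis} (ONB) $\pi_0\fX$ contains one simple object from each of the finitely many components.
Writing $\pi_0\cA$ for a set of representatives of the simple objects of a 1-category $\cA$, we put
\[
d_b:=\Psi_b(\id_{1_b}),\qquad\qquad D_b:=\sum_{U\in\pi_0\fX(b\to b)}d_U^2.
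\]

\subsection{2-Hilbert spaces and presheaves}

A \emph{2-Hilbert space} is a finite semisimple $\Cs$-category with a faithful positive trace $\Tr$.
Its hom spaces have the inner products $\langle f|f'\rangle:=\Tr(f^\dag\circ f')$.
The hom categories of a pre-3-Hilbert space are examples.
An adjunction $L\dashv R$ between 2-Hilbert spaces is \emph{unitary} if the bijections $\cB(Ls\to t)\cong\cA(s\to Rt)$ are unitary.

\begin{fact}[{\cite[\S2.1]{HPT24}, \cite{CFHPS}}]\label{fact:2Hilb}
Every functor $L$ between 2-Hilbert spaces has a unitary right adjoint $L^*$, and another adjunction $L\dashv R$ is unitary exactly when the canonical isomorphism $R\cong L^*$ is unitary.
Taking the unit as $\coev_L$ and the counit as $\ev_L$ gives a UAF on $2\Hilb$, with spherical weight $\Psi_\cA(z):=\sum_{s\in\pi_0\cA}\Tr(\id_s)\Tr(z_s)$.
\end{fact}

A trace-preserving equivalence is an isometric equivalence in $2\Hilb$.
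Indeed, it has an adjoint inverse with unitary unit and counit, and this adjunction is unitary.

\begin{defn}[{\cite[\S5.1]{FHPW}}]\label{defn:Hom}
The $\dag$-2-category $\Hom(\fX\to\fY)$ consists of $\vee$-preserving 2-functors, transformations with unitary naturators, and modifications.
Duals are taken pointwise: $(M^\vee)_a:=(M_a)^\vee$, with componentwise $\ev$ and $\coev$, and the naturators of $M^\vee$ are the daggers of the mates of those of $M$.
The weight is
\begin{equation}\label{eq:Weight}
\Psi_F(z):=\sum_{b\in\pi_0\fX}\frac{d_b}{D_b}\,\Psi_{F(b)}(z_b)
\qquad\qquad\forall\,z\in\End(1_F).
\end{equation}
\end{defn}

We assume no properties of these data; they will all be proved below.
From now on, $\fX$ is a 3-Hilbert space with a fixed ONB, and a \emph{presheaf} is an object of $\widehat\fX$.
For a 2-functor $F\colon\fX^{1\op}\to2\Hilb$, a 1-morphism $X\colon a\to b$, and $n\in F(b)$, we write $Xn:=F(X)(n)\in F(a)$, and similarly for morphisms.
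By Fact~\ref{fact:2Hilb}, $F$ preserves $\vee$ exactly when each adjunction $F(X)\dashv F(X^\vee)$ with unit $F(\ev_X^\dag)$ is unitary.
Taking daggers, $F$ is a presheaf exactly when all the bijections
\begin{equation}\label{eq:Bend}
F(a)(k\to Xn)\longrightarrow F(b)(X^\vee k\to n),
\qquad\qquad
h\longmapsto(\ev_X n)\circ(X^\vee h),
\end{equation}
are unitary.

\section{The presheaf toolbox}\label{sec:Toolbox}

\subsection{Duals}

The two lemmas in this subsection do not use completeness of $\fX$.

\begin{lem}\label{lem:Duals}
Pointwise duals form a UAF on $\widehat\fX$, for which \eqref{eq:Weight} is spherical.
\end{lem}
\begin{proof}
Let $M\colon P\Rightarrow F$ be a transformation.
We write $M$ for any of its components, $M^*$ for the unitary adjoint, and $\varepsilon$ for the counit.
For $X\colon a\to b$ and $n\in F(b)$, the mate of the naturator is the map $\lambda\colon XM^*n\to M^*(Xn)$ adjoint to $X\varepsilon_n\colon M(XM^*n)\cong XMM^*n\to Xn$.
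Taking mates respects pasting \cite{KS74}, so the $\lambda$ satisfy the coherence axioms of a transformation, and the units and counits satisfy the modification axiom.
We must show that $\lambda$ is unitary.

For $u\in P(a)$, using \eqref{eq:Bend} and $M\dashv M^*$ alternately gives unitaries
\begin{align*}
P(a)(u\to XM^*n)
&\cong P(b)(X^\vee u\to M^*n)
\cong F(b)(X^\vee Mu\to n)
\\&\cong F(a)(Mu\to Xn)
\cong P(a)(u\to M^*(Xn)).
\end{align*}
Since the naturators of $M$ commute with $\ev_X$, the first three send $h$ to $(X\varepsilon_n)\circ Mh$.
The whole composite is therefore $\lambda\circ-$.
Its Hilbert space adjoint is $\lambda^\dag\circ-$, so $\lambda$ is unitary.
The UAF axioms and sphericality now hold because they hold in each component.
\end{proof}

For $n\in F(x)$, let $\ket n\colon\yo x\Rightarrow F$ be the transformation $U\mapsto Un$.
Its naturators are the coherence unitaries of $F$.

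\begin{lem}\label{lem:Yoneda}
Each $\yo x$ is a presheaf, and $\yo$ preserves $\vee$.
For every presheaf $F$, the functor $n\mapsto\ket n$ is a $\dag$-equivalence $F(x)\to\widehat\fX(\yo x\to F)$.
In particular, $\yo$ is a $\dag$-equivalence on hom categories.
\end{lem}
\begin{proof}
Given $h\colon U\Rightarrow XV$, let $h':=(\ev_X V)\circ(X^\vee h)$.
As cups and caps are nested, $\tr_L(h'\circ h'^\dag)=\tr_L(h\circ h^\dag)$.
Thus \eqref{eq:Bend} is unitary for $\yo x$.
In the same way, for $f\colon UX\Rightarrow V$ and $f':=(fX^\vee)\circ(U\coev_X)$, we have $\tr_R(f'^\dag\circ f')=\tr_R(f^\dag\circ f)$.
Thus the adjunction $-\otimes X\dashv-\otimes X^\vee$ is unitary, which says that $\yo$ preserves $\vee$.
The rest is the ordinary bicategorical Yoneda lemma \cite[Ch.~8]{JY21}.
The functor $n\mapsto\ket n$ visibly preserves $\dag$, and the isomorphism $M\cong\ket{M(1_x)}$ consists of naturators of $M$, so it is unitary.
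\end{proof}

\subsection{Weights and cyclic elements}

\begin{lem}\label{lem:Weight}
Let $x\in\fX$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item
There are finitely many $Y_i\colon b_i\to x$ with $b_i\in\pi_0\fX$ such that $1_x$ is a summand of $\bigoplus_iY_i^\vee Y_i$.
\item
$\Psi_{\yo x}(\yo z)=\Psi_x(z)$ for all $z\in\End(1_x)$.
\end{enumerate}
\end{lem}
\begin{proof}
The commutative $\Cs$-algebra $\End(1_x)$ is spanned by its minimal projections.
Fix one, $p$, with range $Q\subset1_x$.
Let $S$ be the set of all $Y\in\pi_0\fX(b\to x)$, for $b\in\pi_0\fX$, such that $Yp=\id_Y$.
For the remaining simple $Y$, we have $Yp=0$.

\step{(1)}
The summand $Q$ is a monad with unitary multiplication and $\End(Q)=\mathbb C$, hence an $\Hs$-monad.
Let $I\colon x\to s$ split it.
Then $\End(I)\cong\fX(1_x\Rightarrow Q)\cong\mathbb C$.
As $\tr_L(\id_I)$ is invertible, $z\mapsto Iz$ embeds $\End(1_s)$ in $\End(I)$, so $s$ is simple.
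Choose a nonzero $W\colon b\to s$ with $b\in\pi_0\fX$.
Now $p$ acts as the identity on the simple 1-morphism $I^\vee$, since it does so on $II^\vee\cong Q$.
Also $WI^\vee\neq0$, since $W$ is a summand of $WI^\vee I$.
Hence a simple summand of $WI^\vee$ gives an element $Y\in S$.
As $\ev_Y\circ\ev_Y^\dag$ is a positive multiple of $p$, we see that $Q$ is a summand of $Y^\vee Y$.
Now sum over $p$.

\step{(2)}
Suppose that $p$ acts as the identity on $U\colon a\to x$ and on $V\colon x\to c$.
Then $\tr_L(\id_U)$ and $\tr_R(\id_V)$ lie in $\mathbb Cp$, so sphericality gives
\[
d_{UV}=\Psi_x\big(\tr_L(\id_U)\circ\tr_R(\id_V)\big)=d_Ud_V/\Psi_x(p).
\]
Fix $Z\colon b\to x$ in $S$.
For $Y\in S$, we get $d_{YZ^\vee}=d_Yd_Z/\Psi_x(p)>0$, so $Y$ also has source $b$.
The same formula at the simple object $b$ gives $d_{UZ}=d_Ud_Z/d_b$ for $U\in\pi_0\fX(b\to b)$.
The multiplicity of $U$ in $YZ^\vee$ equals that of $Y$ in $UZ$, whence
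\[
\frac{d_Z}{\Psi_x(p)}\sum_{Y\in S}d_Y^2
=\sum_{Y\in S}d_Y\,d_{YZ^\vee}
=\sum_{U}d_U\,d_{UZ}
=\frac{d_Z}{d_b}\,D_b.
\]
We conclude that $\Psi_{\yo x}(\yo p)=\frac{d_b}{D_b}\sum_{Y\in S}d_Y^2=\Psi_x(p)$.
\end{proof}

We call $m\in F(g)$ \emph{cyclic} if every object of every $F(a)$ is a summand of $Um$ for some $U\colon a\to g$.

\begin{cor}\label{cor:Cyclic}
Every presheaf has a cyclic element.
\end{cor}
\begin{proof}
Let $g$ be the Hilbert direct sum of the ONB, with inclusions $I_b$, and let $m$ be the direct sum of the objects in $\pi_0F(g)$.
Apply Lemma~\ref{lem:Weight}(1) to $a$.
Since $I_bI_b^\vee\cong1_b$, each $k\in F(a)$ is a summand of $\bigoplus_i(Y_i^\vee I_{b_i})k_i$, where $k_i:=I_{b_i}^\vee Y_ik\in F(g)$.
Each $k_i$ is a summand of a finite direct sum of copies of $m$.
\end{proof}

\section{Every presheaf is representable}\label{sec:Representable}

\subsection{The universal element}

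\begin{prop}\label{prop:Representable}
For every presheaf $F$, there are $x\in\fX$ and $n\in F(x)$ such that each component $\fX(a\to x)\to F(a)$ of $\ket n$ is a trace-preserving equivalence.
\end{prop}
\begin{proof}
Choose a cyclic element $m\in F(g)$, and set $M:=\ket m\colon\yo g\Rightarrow F$.

\step{Step 1: The object $x$.}
By Lemma~\ref{lem:Duals}, $T:=M\otimes M^\vee$ is a monad on $\yo g$, with components $V\mapsto M^*(Vm)$, multiplication $\mu=M\otimes\ev_M\otimes M^\vee$, and unit $\iota=\coev_M$.
It satisfies \ref{H1} by the interchange law.
Since $T^\vee=T$ with $\coev_T=\mu^\dag\circ\iota=\ev_T^\dag$, axiom \ref{H3} reads $\Psi(\tr_Rf)=\Psi(\tr_Lf)$, which is sphericality.

By Lemmas~\ref{lem:Yoneda} and~\ref{lem:Weight}(2), $T$ is unitarily isomorphic to $\yo A$ for a monad $A$ on $g$ satisfying \ref{H1} and \ref{H3}.
Axiom \ref{H2} holds for $A$ because its multiplication has a right inverse, given by the unit.
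Let $X\colon g\to x$ split $A$.
We obtain a unitary monad isomorphism $\gamma\colon\yo(XX^\vee)\Rrightarrow T$, with components $\gamma_V\colon VXX^\vee\Rightarrow M^*(Vm)$.

\step{Step 2: Comparing $X$ with $m$.}
For $U,V\colon a\to g$, let $\theta$ be the composite of unitaries
\[
\fX(UX\Rightarrow VX)
\cong\fX(U\Rightarrow VXX^\vee)
\xrightarrow{\ \gamma_V\circ-\ }\fX(U\Rightarrow M^*(Vm))
\cong F(a)(Um\to Vm).
\]
It has three properties.
\begin{enumerate}[label=($\theta$\arabic*)]
\item\label{T1}
\emph{It preserves composition and identities.}
For any adjunction $L\dashv R$, the bijections $\Hom(LU\to LV)\cong\Hom(U\to RLV)$ turn identities into the unit and composition into Kleisli composition.
These depend only on the monad $RL$, and $\gamma$ is a monad isomorphism.
\item\label{T2}
\emph{It preserves $\Tr$ and $\dag$.}
This follows from unitarity and \ref{T1}, because $\Tr(f)=\langle\id|f\rangle$, and $f^\dag$ is determined by $\langle f^\dag|f'\rangle=\Tr(f\circ f')$ for all $f'$.
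\item\label{T3}
\emph{$\theta(hf)=h\,\theta(f)$ for every 2-morphism $h$ in $\fX(a'\to a)$.}
With $\varepsilon$ the counit of $M\dashv M^*$, the maps $\varepsilon_{Vm}\circ(\gamma_Vm)$ form a modification $\ket{XX^\vee m}\Rrightarrow\ket m$.
By Lemma~\ref{lem:Yoneda}, they equal $V\rho$ for a single $\rho\colon XX^\vee m\to m$.
Thus
\[
\theta(f)=(V\rho)\circ(fX^\vee m)\circ(U\coev_X m),
\]
and the claim is the interchange law.
\end{enumerate}

\step{Step 3: The element $n$.}
The 2-morphism $w:=\ev_X^\dag\circ(\ev_X\circ\ev_X^\dag)^{-1/2}\colon1_x\Rightarrow X^\vee X$ is an isometry.
Let $e:=w\circ w^\dag$ be the \emph{Jones projection}.
By \ref{T1} and \ref{T2}, $\theta(e)$ is a projection on $X^\vee m\in F(x)$.
We define $n$ to be its range, so there is an isometry $j\colon n\to X^\vee m$ with $j\circ j^\dag=\theta(e)$.

Let $Y,Z\colon a\to x$ and $h\colon Y\Rightarrow Z$.
By \ref{T3},
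\begin{equation}\label{eq:Corner}
\theta\big((Zw)\circ h\circ(Yw)^\dag\big)
=\theta(he)
=h\,\theta(e)
=(Zj)\circ(hn)\circ(Yj)^\dag.
\end{equation}
The isometries $Zw$ and $Yw$ identify $\fX(Y\Rightarrow Z)$ with the corner of $\fX(YX^\vee X\Rightarrow ZX^\vee X)$ cut out by $Ze$ and $Ye$.
Likewise, $Zj$ and $Yj$ identify $F(a)(Yn\to Zn)$ with the corner of $F(a)(YX^\vee m\to ZX^\vee m)$ cut out by $\theta(Ze)$ and $\theta(Ye)$.
By \ref{T1}, $\theta$ maps the first corner bijectively onto the second.
When $Y=Z$, all three bijections preserve traces.
So \eqref{eq:Corner} shows that $h\mapsto hn$ is bijective and trace-preserving.

Finally, the isometries $\theta(Xw)\colon m\to XX^\vee m$ and $Xj\colon Xn\to XX^\vee m$ have the same range projection $\theta(Xe)=X\theta(e)$, so $m\cong Xn$.
As $m$ is cyclic, every object of $F(a)$ is a summand of some $(UX)n$.
Idempotents split in $\fX(a\to x)$, so the fully faithful functor $Y\mapsto Yn$ is essentially surjective.
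\end{proof}

\subsection{The Yoneda embedding is an isometric equivalence}

What remains is transport of structure.

\begin{lem}\label{lem:Transport}
Let $\fW$ be a $\dag$-2-category with a UAF and a spherical family $\Psi$.
Suppose $J\colon\fX\to\fW$ preserves $\vee$ and $\Psi$ and is a $\dag$-equivalence on hom categories, and that each $v\in\fW$ admits an isometric equivalence $E_v\colon Jx_v\to v$.
Then $\fW$ is a 3-Hilbert space, and $J$ is an isometric equivalence with an isometric inverse.
\end{lem}
\begin{proof}
Conjugation $K\mapsto E_uKE_v^\vee$ gives $\dag$-equivalences $\fW(u\to v)\simeq\fW(Jx_u\to Jx_v)\simeq\fX(x_u\to x_v)$.
With the unitaries $\ev_{E_v}$ and $\coev_{E_v}$ as coherence data, they form a 2-functor $R$ inverse to $J$.
It preserves $\vee$ because cups and caps are nested.
It preserves $\Psi$ because, for $z\in\End(1_v)$,
\begin{equation}\label{eq:Transport}
\Psi_{x_v}(Rz)=\Psi_{Jx_v}(\tr_R(E_vz))=\Psi_v(\tr_L(E_vz))=\Psi_v(z).
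\end{equation}
So the linking categories of $\fW$ are among those of $\fX$, and $\Psi$ is positive definite.
If the $I_i$ exhibit a Hilbert direct sum of the $x_{v_i}$, then the $E_{v_i}^\vee J(I_i)$ exhibit one of the $v_i$.
If $B$ is an $\Hs$-monad on $v$ and $X$ splits the $\Hs$-monad $R(B)$, then $E_v^\vee J(X)$ splits $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Yoneda}]
Duals in $\widehat\fX$ are pointwise, so the transformation $\ket n\colon\yo x\Rightarrow F$ of Proposition~\ref{prop:Representable} is an isometric equivalence.
Lemmas~\ref{lem:Duals}, \ref{lem:Yoneda}, and~\ref{lem:Weight}(2) give the other hypotheses of Lemma~\ref{lem:Transport} for $J=\yo$.
\end{proof}

\begin{rem}
Being an isometric equivalence in $\widehat\fX$ does not involve the weight, so the same $R$ works for every ONB.
By \eqref{eq:Transport}, the weight on $\widehat\fX$ does not depend on the ONB.
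\end{rem}

\subsection{Application: self-enrichment and the folding trick}\label{sec:Folding}

Let $\fZ_0$ be the pre-3-Hilbert space of pairs $(y,x)$ with $y\in\fY$ and $x\in\fX$, with hom categories $\fY(y\to y')\boxtimes\fX(x'\to x)$ and the product duals and weight.
By definition, $\fZ:=\fY\boxtimes\fX^{1\op}$ is its completion, in the following sense.

\begin{fact}[{\cite[\S4, especially Props.~4.28 and 4.43]{CFHPS}}]\label{fact:Completion}
The $\Hs$-monads on formal Hilbert direct sums of objects of a pre-3-Hilbert space $\fZ_0$, with their bimodules, form a 3-Hilbert space $\fZ$ which contains $\fZ_0$ fully and isometrically.
For every 3-Hilbert space $\fV$, such as $2\Hilb$, restriction $\Hom(\fZ\to\fV)\to\Hom(\fZ_0\to\fV)$ is a $\dag$-equivalence.
\end{fact}

\begin{proof}[Proof of Corollary~\ref{cor:Folding}]
Set $\fW:=\Hom(\fX\to\fY)$.
The 2-functors $\fY(y\to-)$ preserve $\vee$ and jointly detect unitarity.
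So Lemma~\ref{lem:Duals}, applied to $\fX^{1\op}$, shows that pointwise duals form a UAF on $\fW$.
The family \eqref{eq:Weight} is spherical term by term.

\step{Step 1: The equivalence.}
Let $R$ be the isometric inverse of $\yo\colon\fY\to\widehat\fY$, and let $J$ be the composite
\[
\fZ\xrightarrow{\ \yo\ }\widehat\fZ
\xrightarrow{\text{restrict}}\Hom(\fZ_0^{1\op}\to2\Hilb)
\xrightarrow{\text{curry}}\Hom(\fX\to\widehat\fY)
\xrightarrow{R\circ-}\fW.
\]
The outer arrows are equivalences by Theorem~\ref{thm:Yoneda}.
The second is one by Fact~\ref{fact:Completion}, whose construction commutes with $1\op$.
For the third, a 2-functor on $\fZ_0^{1\op}$ amounts to a bilinear 2-functor on $\fY^{1\op}\times\fX$, and we apply the exponential law for bicategories \cite{Str80}.
The coherence cells on either side are composites of those on the other, so unitarity is preserved.
Unitarity of \eqref{eq:Bend} passes to composites and direct sums of 1-morphisms, so it can be tested one variable at a time.
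In the variable $\fY$, it says that the curried 2-functor lands in $\widehat\fY$.
In the variable $\fX$, it says that this 2-functor preserves $\vee$.
Thus $J$ is a $\dag$-equivalence, and it preserves $\vee$ since duals are pointwise.

\step{Step 2: The weight.}
The pairs $(c,b)\in\pi_0\fY\times\pi_0\fX$ are simple and lie in distinct components of $\fZ$.
Each simple object of $\fZ$ receives a nonzero 1-morphism from $\fZ_0$, and hence from one of these pairs by Lemma~\ref{lem:Weight}(1).
So they form an ONB.
Since $d_{(c,b)}=d_cd_b$ and $D_{(c,b)}=D_cD_b$, the weight \eqref{eq:Weight} on $\widehat\fZ$ is the iterated sum which defines the weight on $\Hom(\fX\to\widehat\fY)$.
Hence $J$ preserves $\Psi$.

\step{Step 3: Completeness.}
Let $v\in\fW$, and choose any equivalence $K\colon Ja_0\to v$.
Then $\tr_L(\id_K)$ is positive and invertible, and $\Psi_v(z\circ\tr_L(\id_K))=\Psi_{Ja_0}(\tr_R(Kz))$, so $\Psi_v$ is positive definite.
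Thus $\fW$ is a pre-3-Hilbert space, and $\fW(J-\to v)$ is a presheaf on $\fZ$ by Lemma~\ref{lem:Yoneda}.
Proposition~\ref{prop:Representable} gives $E\colon Jt\to v$ such that $-\otimes E\colon\fW(Ja\to Jt)\to\fW(Ja\to v)$ is a trace-preserving equivalence for all $a\in\fZ$.
Its unitary adjoint is $-\otimes E^\vee$, so the units $U\coev_E$ and the counits $V\ev_E$ are unitary.
Taking $U=1_{Jt}$ and $V=K$ shows that $E$ is an isometric equivalence.
Lemma~\ref{lem:Transport} now applies to $J$.
\end{proof}

\end{document}
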